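\documentclass[prb,eqsecnum,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Mean}[1]{\langle #1\rangle}
\newcommand{\ft}{\tilde f}
\newcommand{\pt}{\tilde\psi}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}

\begin{document}

\title{Complete depletion of the condensate in Bose-Fermi mixtures: rigorous results at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resonant mixture of bosonic and fermionic atoms is predicted to lose its Bose-Einstein condensate (BEC) entirely when the fermionic molecule is bound strongly enough. We prove this at finite coupling and in the thermodynamic limit, for the two-channel model with an ultraviolet cutoff and a boson repulsion of any strength. The proof bounds all atomic correlation functions by permanents of an explicit kernel, and requires no knowledge of the state of the molecules. At zero temperature it covers equal densities in the continuum, and an excess of fermions in an optical lattice with one boson per site. In both cases we also obtain an exact constraint on the particle numbers, protected by an explicit gap. With two Fermi seas in the continuum, it applies at temperatures down to a constant times the coupling. For a particular lattice mixture with three fermions for every two bosons, we further prove that the ground state has a BEC on resonance, so that the depletion transition is established from both sides.
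\end{abstract}

\maketitle

\section{Introduction}

A Feshbach resonance between a bosonic and a fermionic atom produces a molecule that is itself a fermion, so that binding competes with condensation. Powell, Sachdev and B\"uchler\cite{psb} argued that, when the number of fermions $N_f$ exceeds the number of bosons $N_b$, the Bose-Einstein condensate (BEC) vanishes below a critical detuning $\nu$. They located this transition in mean-field theory, extending the zero-coupling analysis of Yabu {\em et al.},\cite{yabu} and showed that a Fermi liquid without a BEC obeys two Luttinger constraints in place of one. They also found a region of chemical potentials in which $N_f=N_b$, resembling a Mott lobe.

The problem has since been studied with mean-field theories of phase separation,\cite{marchetti} $T$-matrix approximations,\cite{fratini} the functional renormalization group,\cite{ludwig} and fixed-node Monte Carlo methods.\cite{bertaina} Evidence for the transition has been seen in a density-matched Na-K mixture.\cite{duda}

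These calculations are approximate, and none of them proves that the condensate is exactly zero. The distinction between zero and small is a real one: in two dimensions, recent $T$-matrix calculations for a single-channel model find a condensate that never vanishes.\cite{pieri2d} The obstacle to a proof is that the depleted phase is gapless and has a sign problem. Its Fermi surfaces may also undergo pairing at very low energies. Convergent expansions about gapped states\cite{gapped} therefore do not apply.

In this paper we prove complete depletion by a method that leaves the fate of the gapless fermions undetermined. Our results hold uniformly in the volume $V$. In stating them, $g$ is the Feshbach coupling, $\mu^{f,b}$ are the chemical potentials, and $n_c$ is a density fixed by the cutoff.
\renewcommand{\labelenumi}{({\it\theenumi})}
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
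\item Under the explicit condition (\ref{crit}), every boson orbital has bounded occupation and the boson density matrix decays exponentially. The exact Landau free energy obeys $\Phi(\varphi)\ge\Phi_0+\Delta_*V|\varphi|^2$ with $\Delta_*>0$ for {\em all\/} condensate amplitudes $\varphi$. This also excludes a first-order jump to a BEC.
\item If $\mu^f,\mu^b<0$ and $\mu^f\mu^b>g^2n_c$, every ground state has $N_f=N_b$ exactly and no BEC. At equal densities, this region is reached at a finite detuning for every $g$.
\item For $N_f>N_b$, any $g$ and any temperature $T>0$, the BEC is absent below a finite detuning. At weak coupling we reach every detuning below the boundary of Ref.~\onlinecite{yabu}, at temperatures as low as a constant times $g$.
\item In an optical lattice with one boson per site and $N_f>N_b$, the ground state is completely depleted below a finite detuning, for every $g$. For a particular such mixture with $N_f=\frac32N_b$, we also prove that the ground state has a BEC at $\nu=0$.
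\end{enumerate}
To our knowledge these are the first proofs of complete depletion in a resonant mixture at nonzero coupling, and ({\it iv}) is the first proof of the depletion transition. We do not settle the case $T=0$ with {\em two\/} partly filled Fermi seas, and our constants depend on the cutoff.

The method draws on several earlier ideas. We use Ginibre's world-line representation, in which a repulsive Bose gas is dominated by the ideal gas.\cite{ginibre} The resulting bound is similar in form to the random-walk inequalities for classical spins.\cite{bfs} Vafa and Witten\cite{vw} excluded symmetry breaking by bounding a massive propagator uniformly in a background field, but their argument needs a positive measure. Lines that run alternately forward and backward in imaginary time were used by Aizenman {\em et al.}\cite{alssy} to prove a Mott gap for hard-core bosons in a staggered potential. The closest work is a recent proof of the Mott gap of the fermionic Hubbard model,\cite{mott} which follows doublons and holons in this way. Here we treat interacting continuum bosons with unbounded occupation, coupled to molecules with an arbitrary Hamiltonian, and we bound correlation functions of every order.

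The paper is arranged as follows. Section~\ref{Defs} defines the model, and Section~\ref{Bound} proves the basic inequality. Section~\ref{NoBEC} deduces the absence of a condensate, and Section~\ref{Lock} the constraint on the particle numbers. In Section~\ref{Fixed} we pass to fixed densities. Section~\ref{BEC} treats the condensed phase. An estimate of the free fermion propagator is given in the Appendix.

\section{Basic definitions}
\label{Defs}

We place bosonic atoms $b$, fermionic atoms $f$ and molecules $\psi$ in a periodic cube of volume $V$, and set $\hbar=k_B=1$ and $\beta=1/T$. The dispersions are
\be
\xi^{f,b}_k=\frac{k^2}{2m^{f,b}}-\mu^{f,b},\qquad
\xi^\psi_k=\frac{k^2}{2m^\psi}+\nu-\mu^\psi ,
\ee
with $\mu^\psi=\mu^f+\mu^b$. The Hamiltonian is that of Ref.~\onlinecite{psb}, with its cutoff made explicit:
\begin{align}
\Ham&=\Ham_b+\Ham_f+\Ham_\psi+\Ham_g,\\
\Ham_g&=-g\int d^3x\,\big(\pt^\dagger\ft\, b+b^\dagger\ft^\dagger\pt\big),\qquad g>0 .
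\end{align}
Here $\Ham_f$ and $\Ham_\psi$ describe free fermions. The term $\Ham_b$ describes bosons with a continuous, finite-range pair potential $v\ge0$ of any strength, and we write $\lambda=\frac12\int v$. The detuning $\nu$ is the bare one.

The smeared fields are $\ft=w*f$ and $\pt=u*\psi$, where $w$ is a Gaussian, $u$ is a bounded function of finite range, and $\int w=\int u=1$. They are bounded operators:
\be
\|\pt(x)\|^2=\int|u|^2\equiv n_c,\qquad \|\ft^\dagger(x)\pt(x)\|\le A,
\ee
with $A$ independent of $V$. Completing the square gives, for any $a>0$,
\be
a\int b^\dagger b+\Ham_g\ge-g^2A^2V/a .
\label{square}
\ee
The conserved numbers $N_f$ and $N_b$ include the atoms bound in molecules. Their difference is
\be
Q=N_f-N_b=\int(f^\dagger f-b^\dagger b).
\ee

Except in Section~\ref{QPT}, we take $\Delta_b\equiv-\mu^b>0$. Let $z=(x,\tau)$, with $\tau$ on a circle of length $\beta$. The propagator of the ideal Bose gas is
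\be
D_1(z,z')=\sum_{s}e^{-\Delta_bs}\,p_s(x-x'),
\label{D1}
\ee
where $p_s$ is the heat kernel and $s$ runs over the positive numbers equal to $\tau-\tau'$ modulo $\beta$. Thus $\int dz'D_1=1/\Delta_b$. For the free fermionic atoms we define
\be
D_2(z,z')=\big|\Mean{\mathcal T\ft^\dagger(z)\ft(z')}_{g=0}\big|,
\ee
where $\mathcal T$ denotes time ordering. We have $\int dz'D_2\le\ell$ with either of the choices
\begin{align}
\ell&=1/|\mu^f| &&(\mu^f<0),\label{ell1}\\
\ell&=3/T+4\max(\mu^f,0)/T^2 &&(\text{any }\mu^f).\label{ell2}
\end{align}
The first holds because, for $\mu^f<0$, the fermion propagator is a sum like (\ref{D1}) with alternating signs. The second is derived in the Appendix. Smearing with $w$ cannot increase the integral.

Our condition for complete depletion is
\be
\kappa\equiv\frac{g^2n_c\,\ell}{\Delta_b}<1 .
\label{crit}
\ee
In Sections~\ref{Bound}--\ref{Lock}, $\Ham_\psi$ may be replaced by any Hamiltonian for the molecules that conserves their number and has a finite partition function. With the choice (\ref{ell1}), these sections hold in any dimension.

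\section{Bound on correlation functions}
\label{Bound}

Two atomic fields raise $Q$ by one, and we denote them by $\chi_1=b$ and $\chi_2=\ft^\dagger$. Let $D=\mathrm{diag}(D_1,D_2)$, let $\sigma$ be the matrix that exchanges the two components, and define
\be
K=\sum_{n\ge0}D\,\big(g\sqrt{n_c}\,\sigma D\big)^n ,
\label{K}
\ee
where products include convolution in $z$. We will show that, for $\kappa<1$,
\be
\Big|\Big\langle\mathcal T\prod_{i=1}^p\chi_{a_i}(z_i)\,\chi^\dagger_{c_i}(z_i')\,X\Big\rangle\Big|
\le\mathrm{perm}\big[K_{a_ic_j}(z_i,z_j')\big].
\label{perm}
\ee
The average is taken in the interacting Gibbs state, and perm is the permanent of the $p\times p$ matrix with indices $i,j$. The factor $X$ is any product of creation and annihilation operators for normalized molecular orbitals, at arbitrary times. We take the atomic fields at distinct times. Equal-time bounds follow as limits, after smearing in space.

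\subsection{Bounded operators}

It is useful to allow a time-dependent potential $U(z)\ge0$ for the bosons. For a product $Y$ of fields, let
\be
\Mean{Y}_U=\frac1Z\Tr\Big[\mathcal T e^{-\int_0^\beta d\tau\,\Ham-\int dz\,U b^\dagger b}\;Y\Big],
\ee
where $Z=\Tr e^{-\beta\Ham}$ does not include $U$. If all factors $Y_i$ of $Y$ are bounded, then
\be
|\Mean{Y}_U|\le\prod_i\|Y_i\| .
\label{holder}
\ee
To see this, apply the Trotter formula. The trace contains factors $e^{-s_j\Ham}$ with $\sum_js_j=\beta$. They are separated by the $Y_i$ and by exponentials of the potential, which have norm at most one. H\"older's inequality for traces, with exponents $\beta/s_j$, bounds the trace by $\prod_i\|Y_i\|\prod_jZ^{s_j/\beta}$, as required.

Equation~(\ref{holder}) is the only information about the molecules that we will use.

\subsection{Contraction identities}

Expand $\Mean{Y}_U$ in powers of $\Ham_g$. Each integrand is the product of a fermionic and a bosonic trace.

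By the Feynman-Kac formula,\cite{ginibre} the bosonic trace is a positive integral over world lines. These are closed loops, together with open lines that run forward in time from a $b^\dagger$ to a $b$. Since $v,U\ge0$, the trace is at most its value in the ideal gas. By H\"older's inequality, the fermionic trace at order $n$ is at most a constant times $A^n$. The series is therefore dominated by that of an ideal Bose gas with a uniform source $gA$. It converges absolutely at finite $V$ and $\beta$, and may be rearranged freely.

Now consider $\Mean{b(z)Y}_U$, and single out the line $\zeta$ that ends at $z$. It starts at some $b^\dagger(z')$. Its free weight is a positive measure $dP_{z'z}(\zeta)$ of total mass $D_1(z,z')$. Its interactions with itself and with $U$ give a factor $r=r(\zeta,U)$, with $0\le r\le1$. Its interaction with all other lines replaces $U$ by
\be
U'(x,\tau)=U(x,\tau)+\sum_y v(x-y)\ge0 ,
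\ee
where $y$ runs over the positions at which $\zeta$ visits the time $\tau$. The starting point of $\zeta$ belongs either to $Y$ or to a vertex $g\,b^\dagger\ft^\dagger\pt$. Resumming the other vertices gives
\begin{align}
\Mean{b(z)Y}_U={}&\sum_{b^\dagger(z')\in Y}\int dP_{z'z}\,r\,\Mean{Y\setminus b^\dagger(z')}_{U'}\nonumber\\
&+g\int dz'\!\int dP_{z'z}\,r\,\Mean{\ft^\dagger(z')\pt(z')Y}_{U'} ,
\label{ruleb}
\end{align}
where $\setminus$ removes a factor. The same argument gives a corresponding identity for $b^\dagger$.

For $\ft^\dagger(z)$ we use Wick's theorem in the trace over the fermionic atoms. The field is contracted with an $\ft$ in $Y$ or in a vertex $g\,\pt^\dagger\ft b$, so that
\begin{align}
\Mean{\ft^\dagger(z)Y}_U={}&\sum_{\ft(z')\in Y}\pm\, C(z,z')\,\Mean{Y\setminus\ft(z')}_U\nonumber\\
&\pm g\int dz'\,C(z,z')\,\Mean{\pt^\dagger(z')b(z')Y}_U ,
\label{rulef}
\end{align}
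with $|C|=D_2$. The signs will not be needed.

Both identities have the same structure. The chosen field $\chi$ either meets an external $\chi^\dagger$, or turns into the other species and leaves behind one bounded molecular operator.

\subsection{Iteration}

We prove (\ref{perm}) by induction on $p$, simultaneously for all $X$ and all $U\ge0$. The case $p=0$ is (\ref{holder}).

For $p\ge1$, replace the first field by $\chi_a(z)$ and hold the other atomic fields fixed. Let $B_a(z)$ be the supremum of the modulus of the resulting average over $X$ and $U$.

We first note that $B_2$ is a bounded function. Apply (\ref{ruleb}) once to each $b$, and its counterpart once to each remaining $b^\dagger$. Each step either pairs two of the fixed fields, with finite weight $D_1$, or replaces a boson field by a fermion bilinear, with total weight at most $g/\Delta_b$. After finitely many steps only bounded operators remain. Then (\ref{holder}) gives a bound independent of $z$, $X$ and $U$.

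Let $P_j$ be the permanent in (\ref{perm}) with the first row and the $j$th column deleted. The identities (\ref{ruleb}) and (\ref{rulef}) and the induction hypothesis give
\begin{align}
B_a(z)\le{}&\sum_j\delta_{ac_j}D_a(z,z_j')\,P_j\nonumber\\
&+g\sqrt{n_c}\int dz'\,D_a(z,z')\,B_{3-a}(z').
\end{align}
We iterate this inequality, always stopping when the remainder contains $B_2$. Every two steps multiply the bound on the remainder by $\kappa$, so it tends to zero. What is left is
\be
B_a(z)\le\sum_jK_{ac_j}(z,z_j')\,P_j .
\ee
This is the expansion of the permanent along its first row, and (\ref{perm}) is proved.

\section{Absence of the condensate}
\label{NoBEC}

\subsection{Density matrix}

Take $p=1$ and $X=1$, and let $n_B=(e^{\beta\Delta_b}-1)^{-1}$. The spatial integral of $D_1$ is at most $1+n_B$, and equals $n_B$ at $\tau-\tau'=0^-$. Each further pair of factors in (\ref{K}) contributes at most $\kappa$. Summing the series gives
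\be
\int d^3y\,|\Mean{b^\dagger(y)b(x)}|\le\frac{n_B+\kappa}{1-\kappa}.
\label{occ}
\ee
The right-hand side bounds every eigenvalue of the boson density matrix, and is independent of $V$. There is therefore no BEC in any orbital.

We may also insert the weight $e^{q|x-y|}$ in (\ref{occ}). By the triangle inequality it can be distributed among the factors of (\ref{K}). The free propagators decay exponentially, so the bounds on their weighted integrals tend to the unweighted ones as $q\to0$, uniformly in $V$. The series thus still converges for some $q>0$, and the density matrix decays exponentially. For the choice (\ref{ell1}), these statements are uniform as $T\to0$.

\subsection{Landau free energy}

Add to $\Ham$ the source term $-\int(\eta\, b^\dagger+\eta^*b)$, and expand the partition function $Z_\eta$ in $\eta(x)$. Only terms with equal numbers $p$ of $b$ and $b^\dagger$ survive. Each has the coefficient $1/(p!)^2$, while the permanent has $p!$ terms. Moreover, $\int dz'K_{11}\le1/\Delta_*$, where
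\be
\Delta_*=-\mu^b-g^2n_c\,\ell>0 .
\ee
It follows that
\be
\frac{Z_\eta}{Z}\le\exp\!\int\! dz\,dz'\,|\eta(x)|K_{11}|\eta(x')|
\le\exp\Big(\frac{\beta}{\Delta_*}\int|\eta|^2\Big).
\ee

Let $\rho$ be any state, with entropy $S$, grand free energy $\Phi[\rho]=\Tr\rho\Ham-TS$, and amplitude $\varphi(x)=\Tr\rho\, b(x)$. The Gibbs variational principle gives $\Phi[\rho]-2\,\mathrm{Re}\int\eta^*\varphi\ge-T\ln Z_\eta$. Choosing $\eta=\Delta_*\varphi$, we obtain
\be
\Phi[\rho]\ge\Phi_0+\Delta_*\int|\varphi|^2,\qquad \Phi_0=-T\ln Z .
\label{landau}
\ee

In Ref.~\onlinecite{psb}, the quadratic coefficient of the free energy is approximated by a loop of one atomic and one molecular propagator. The constant $\Delta_*$ is obtained from that loop by replacing the first by its modulus and the second by its largest possible value, $n_c$. With this replacement the quadratic term is a lower bound on the exact free energy, at every amplitude and for every spatial profile. In particular, a BEC cannot appear through phase separation.

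\section{Constraint on the particle numbers}
\label{Lock}

We now set $T=0$ and consider the region
\be
\mu^f<0,\qquad\mu^b<0,\qquad\mu^f\mu^b>g^2n_c .
\label{lobe}
\ee

\subsection{Ground-state charge}

Suppose that two ground states $\Omega$ and $\Omega'$, each with definite $N_f$ and $N_b$, have different values of $Q$. Choose a set of plane-wave occupation numbers that occurs in $\Omega$. The product of the corresponding annihilation operators maps $\Omega$ to a nonzero multiple of the vacuum. Follow it by the creation operators for a configuration that occurs in $\Omega'$, and call the whole product $O$. The spectral representation gives
\be
\Mean{O^\dagger(\beta/2)\,O(0)}\ge Z^{-1}e^{-\beta E_0}\,|\langle\Omega'|O|\Omega\rangle|^2 ,
\label{long}
\ee
where $E_0$ is the ground-state energy. The right-hand side has a positive limit as $\beta\to\infty$ at fixed $V$.

We can also bound the left-hand side by (\ref{perm}). Since the Fourier transform of $w$ has no zeros, each atomic factor of $O$ is a spatial integral of some $\chi$ or $\chi^\dagger$ against a bounded function. The spatial integrals of $D_1$ and $D_2$ are bounded by periodic sums of one-sided exponentials in time. Choose $0<\delta<\min(|\mu^f|,|\mu^b|)$ so that $(|\mu^f|-\delta)(|\mu^b|-\delta)>g^2n_c$. Summing (\ref{K}) with an exponential weight in time then gives
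\be
\int d^3x'\,K_{ac}(z,z')\le\mathrm{const}\times\sum_{m=-\infty}^{\infty}e^{-\delta|\tau-\tau'+m\beta|}.
\ee
Because $O$ changes $Q$, it contains unequal numbers of $\chi$ and $\chi^\dagger$. Every term of the permanent therefore has a factor that connects the times $0$ and $\beta/2$. The left-hand side of (\ref{long}) is then $\mathcal O(e^{-\delta\beta/2})$, a contradiction. All ground states thus have the same $Q$.

Now reduce $g$ to zero, which preserves (\ref{lobe}). By (\ref{square}) with $a=\Delta_b/2$, only finitely many sectors $(N_f,N_b)$ can contain a ground state along the way. The lowest energy in each is continuous in $g$. A change in $Q$ would require a degeneracy of the kind just excluded, and at $g=0$ there are no unbound atoms. Hence
\be
N_f=N_b
\label{locked}
\ee
in every ground state, throughout the region (\ref{lobe}).

The extra Luttinger constraint of Ref.~\onlinecite{psb} equates $N_f-N_b$ to the number of states inside the atomic Fermi surface. Equation~(\ref{locked}) is this constraint for an empty atomic Fermi sea, obtained without assuming a Fermi liquid or a Luttinger-Ward functional.

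\subsection{Charge gap}
\label{Gap}

At fixed $\mu^\psi<-2g\sqrt{n_c}$, the region (\ref{lobe}) is the interval $\mu_-<\mu^b<\mu_+$, with
\be
2\mu_\pm=\mu^\psi\pm\sqrt{(\mu^\psi)^2-4g^2n_c}\,.
\ee
Along this line $\Ham$ depends on $\mu^b$ only through the term $\mu^bQ$, so $E_0$ is constant on the interval. Comparison with the two endpoints gives
\be
\Ham-E_0\ge(\mu^b-\mu_\pm)\,Q .
\label{gap}
\ee
The energies needed to raise and to lower $Q$ by one therefore sum to at least $\sqrt{(\mu^\psi)^2-4g^2n_c}$, even if the molecules are gapless.

A charge gap excludes a BEC in each individual ground state, by the argument of Tasaki and Watanabe.\cite{tw} Let $b_0$ be the zero-momentum mode, and let $y=\Mean{\int b^\dagger b}/V$. In a ground state,
\begin{align}
&\Mean{b_0^\dagger(\Ham-E_0)b_0}+\Mean{b_0(\Ham-E_0)b_0^\dagger}\nonumber\\
&\qquad=\Mean{[b_0,[\Ham,b_0^\dagger]]}\le-\mu^b+4\lambda y .
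\label{dc}
\end{align}
Here $\Ham_g$ does not contribute, and the exchange term is bounded by the direct one. Next compare the ground state with the lowest state that has no unbound atoms. Dropping the atomic kinetic energies and $v$, and using $|\Mean{\Ham_g}|\le2gAV\sqrt y$, we find
\be
|\mu^f|\,\Mean{Q}/V+|\mu^\psi|\,y-2gA\sqrt y\le0 .
\label{ybound}
\ee
For $Q=0$ this gives $y\le y_0\equiv(2gA/\mu^\psi)^2$. Since $b_0$ raises $Q$ by one, (\ref{gap}) and (\ref{dc}) yield
\be
\Mean{b_0^\dagger b_0}\le\frac{|\mu^b|+4\lambda y_0}{\mu^b-\mu_-},
\ee
which is independent of $V$.

\subsection{Quantum phase transition}
\label{QPT}

Assume $v(0)>0$, so that the system is also stable for $\mu^b>0$. Equations~(\ref{dc}) and (\ref{ybound}) remain valid there. The first gives $y\ge\mu^b/4\lambda$. For $\mu^b>4\lambda y_0$, the second then bounds $\Mean{Q}/V$ above by a negative constant.

The energy density in the thermodynamic limit is thus constant for $\mu_-<\mu^b<\mu_+$ and strictly decreasing for $\mu^b>4\lambda y_0$. It is singular at the upper end $\mu^b_c$ of its constant range, and
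\be
-\frac{2g^2n_c}{|\mu^\psi|}\le\mu_+\le\mu_c^b\le\frac{16\lambda g^2A^2}{(\mu^\psi)^2}.
\ee
The lobe with $N_f=N_b$ therefore ends at a true phase transition, which is located to within $\mathcal O(g^2)$.

\section{Phase boundaries at fixed density}
\label{Fixed}

We now prescribe the mean densities $n_f\ge n_b>0$. Let $\epsilon_F^{f,\psi}(n)=(6\pi^2n)^{2/3}/2m^{f,\psi}$. At $g=T=0$, the condensate disappears below\cite{yabu,psb}
\be
\nu_c^0=\epsilon_F^f(n_f-n_b)-\epsilon_F^\psi(n_b).
\ee

The pressure $P=-\Phi_0/V$ is convex in the chemical potentials. In terms of the ideal-gas pressures $P_f$, $P_\psi$ and $P_b$, it obeys
\be
0\le P-P_f-P_\psi\le P_b(\mu^b/2)+2g^2A^2/\Delta_b .
\label{press}
\ee
The lower bound follows from a trial state with no unbound bosons, and the upper bound from (\ref{square}) with $a=\Delta_b/2$.

\subsection{Equal densities}

Take $T=0$ and $\mu^f=\mu^b=\mu^\psi/2$. For $\mu^\psi<-2g\sqrt{n_c}$, the two densities are equal by (\ref{locked}), and are given by the slope of $P(\mu^\psi)$. By (\ref{press}), this slope tends to zero as $\mu^\psi\to-\infty$.

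Choose any $\delta>2g\sqrt{n_c}$. By convexity, the slope at $\mu^\psi=-\delta$ is at least $[P(-\delta)-P(-2\delta)]/\delta$. By (\ref{press}), this is at least the density of free molecules at $\mu^\psi=-2\delta$, minus $2g^2A^2/\delta^2$. All intermediate densities occur, if necessary in mixtures of degenerate ground states. For large $V$, the density $n_f=n_b=n$ is therefore attained within (\ref{lobe}) provided that
\be
\nu<-2\delta-\epsilon_F^\psi\big(n+2g^2A^2/\delta^2\big).
\label{matched}
\ee
Any state of lowest energy at these densities is a mixture of ground states of the corresponding $\Ham$, and so has no BEC.

The threshold (\ref{matched}) is finite for every $g$. With $\delta\propto g^{2/3}$, it becomes $\nu_c^0-\mathcal O(g^{2/3})$ at weak coupling.

\subsection{Two Fermi seas}

Now take $n_f>n_b$ and $T>0$. The values of $\mu^f$ and $\mu^m\equiv\mu^\psi-\nu$ that give these densities maximize the concave function
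\be
\mu^f(n_f-n_b)+\mu^mn_b-P .
\label{concave}
\ee
If $P$ is replaced by $P_f+P_\psi$ and $V\to\infty$, this function has a unique maximum. Suppose that the right-hand side of (\ref{press}) tends to zero uniformly near that point. Concavity then forces the maximizer of (\ref{concave}) to converge to it. There are two limits of interest, and in each we use (\ref{ell2}) and $\mu^b=\nu+\mu^m-\mu^f$.

First let $\nu\to-\infty$ at fixed $g$ and $T$. The error in (\ref{press}) vanishes, so $\mu^f$ stays bounded while $\Delta_b\to\infty$. Hence $\kappa\to0$, and the BEC is absent below a finite detuning.

Second, fix any $\nu<\nu_c^0$ and let $g,T\to0$. The error again vanishes, and the ideal Fermi pressures tend to their values at $T=0$. Thus $\mu^f\to\epsilon_F^f(n_f-n_b)$ and $\Delta_b\to\nu_c^0-\nu$. For $T\ge Cg$ we have $\kappa\le n_c(3T+4\mu^f)/(C^2\Delta_b)$. Consequently, for every
\be
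C>2\sqrt{\frac{n_c\,\epsilon_F^f(n_f-n_b)}{\nu_c^0-\nu}}\,,
\ee
there is a $T_1>0$ such that the BEC is absent whenever $Cg\le T\le T_1$. For a narrow resonance, this includes temperatures far below both Fermi energies.

\subsection{Optical lattice}
\label{Lattice}

In a lattice we can reach $T=0$ with $N_f>N_b$. Consider a cubic lattice of $V$ sites, with bands $-2t_{b,\psi}\sum_j\cos k_j$ for the bosons and molecules, where $t_{b,\psi}\ge0$. The molecules also have the on-site energy $\nu$. The bosons have an on-site repulsion, which may be infinite. The fermionic atoms have $M$ states per site and any hopping matrix of norm at most $W$. The coupling is
\be
\Ham_g=-g\sum_x\big(\psi_x^\dagger f_{x1}b_x+\mathrm{H.c.}\big).
\ee
Section~\ref{Bound} applies with $n_c=A=1$ and $\Delta_b=-\mu^b-6t_b$, and with random walks as world lines. For hard cores the lines avoid one another, and $U$ may take the value $+\infty$.

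The transformation $f'=\psi^\dagger$, $\psi'=-f^\dagger$ preserves the form of $\Ham_g$ and exchanges the roles of the two fermions. The Hamiltonian of the atoms is now the arbitrary one. The condition $\mu^f<0$ becomes the condition that a hole in the molecular band costs a positive energy,
\be
\Delta_\psi=\mu^f+\mu^b-\nu-6t_\psi>0 ,
\ee
and $Q$ becomes $V-N_b$. Thus, whenever $\Delta_b\Delta_\psi>g^2$, every ground state has
\be
N_b=V
\ee
and no BEC. (For hard cores, the double commutator in (\ref{dc}) is bounded because it is $1/V$ times a sum of $\mathcal O(V)$ bounded terms.) This is the extra Luttinger constraint for a molecular Fermi sea that fills the Brillouin zone.

It remains to fix $N_f=(1+n)V$, for a given $0<n<M$. Choose $0<\varepsilon<\min(n,M-n)$, and set $R=W+g/\varepsilon$ and $\Delta_b=g$. Suppose that
\be
\nu\le-(R+6t_b+6t_\psi+3g).
\label{latthr}
\ee
Then $\Delta_\psi\ge2g+\mu^f+R$, so the criterion holds for all $|\mu^f|\le R$.

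By (\ref{square}) with $a=g$, the bosons and the coupling lower the energy by at most $gV$. In a ground state, the energy of the fermions therefore exceeds its minimum by at most $gV$. At $\mu^f=-R$, each unbound fermionic atom costs at least $g/\varepsilon$, so $N_f\le(1+\varepsilon)V$. At $\mu^f=R$, each hole of either species costs at least as much, so $N_f\ge(1+M-\varepsilon)V$. The required density is attained in between. The ground state is therefore completely depleted under the condition (\ref{latthr}), for every $g$.

\section{Condensed phase}
\label{BEC}

To establish a transition, we finally exhibit a mixture of the kind in Section~\ref{Lattice} that has a BEC on resonance. We combine reflection positivity for fermions in a flux $\pi$\cite{lieb,jp} with infrared bounds,\cite{dls} as has been done for purely fermionic models,\cite{koma} and then apply the sum rule of Kennedy, Lieb and Shastry.\cite{kls}

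Take hard-core bosons, immobile molecules ($t_\psi=0$), $M=2$, and a cube of even side $L$. The fermionic atoms have antiperiodic boundary conditions and the hopping term
\begin{align}
&\sum_{x,\alpha}\sum_{j=1}^3 it_f\,s_j(x)\big(f_{x\alpha}^\dagger f_{x+e_j,\alpha}-\mathrm{H.c.}\big)\nonumber\\
&\qquad+t_\perp\sum_xs_4(x)\big(f_{x1}^\dagger f_{x2}+\mathrm{H.c.}\big),
\label{flux}
\end{align}
where $s_1=1$ and $s_j(x)=(-1)^{x_1+\dots+x_{j-1}}$. The bands are $\pm(t_\perp^2+4t_f^2\sum_j\sin^2k_j)^{1/2}$, so we may take $W=(t_\perp^2+12t_f^2)^{1/2}$. In this section we set $\nu=\mu^f=\mu^b=0$.

\subsection{Reflection positivity}

The signs in (\ref{flux}), including the boundary signs, multiply to $-1$ around each plaquette and along each straight line around the torus. Any two such patterns are related by site-dependent sign changes, common to $f$ and $\psi$, which leave the other terms of $\Ham$ unchanged. A reversal of $s_4$ is undone by $f_{x2}\to-f_{x2}$. Hence boson correlations are invariant under translations and permutations of the axes. It also suffices to consider a single reflection, $x\to\bar x=(1-x_1,x_2,x_3)$. We place the boundary sign for this direction between $x_1=L/2$ and $L/2+1$.

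Define an antilinear map $\theta$, which preserves the order of products and commutes with the adjoint, by
\be
\theta(b_x)=b_{\bar x}^\dagger,\quad
\theta(f_{x\alpha})=f_{\bar x\alpha}^\dagger,\quad
\theta(\psi_x)=-\psi_{\bar x}^\dagger .
\ee
It maps $\psi_x^\dagger f_{x1}b_x$ to the Hermitian conjugate of the same term at $\bar x$. It reverses the sign of each bilinear in (\ref{flux}). This is compensated by the reversal of the bond for $j=1$, and by $s_j(\bar x)=-s_j(x)$ for $j=2,3,4$. Thus $\theta(\Ham)=\Ham$. Since $\theta$ exchanges particles and holes, every species is half filled on average:
\be
\Mean{N_b}=V,\qquad\Mean{N_f}=\tfrac32V .
\label{dens}
\ee

Write $b_x=S^1_x-iS^2_x$ in terms of spin-$\frac12$ operators, so that $\theta(S_x^{1,2})=S_{\bar x}^{1,2}$. Up to a constant, the boson hopping on a bond is $t_b(S_x^1-S_y^1)^2-2t_bS_x^2S_y^2$. Let $Z(h)$ be the partition function with $S^1_x\to S^1_x+h_x$ in these squares, for real $h_x$. The terms that couple a site $x$ in the left half ($-L/2<x_1\le0$) to its neighbor $\bar x$ are
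\begin{align}
&-2t_b\big[(S_x^1+h_x)\,\theta(S_x^1+h_{\bar x})+S_x^2\,\theta(S_x^2)\big]\nonumber\\
&\qquad+it_f\sum_\alpha\big[f_{x\alpha}^\dagger\theta(f_{x\alpha}^\dagger)+f_{x\alpha}\theta(f_{x\alpha})\big].
\end{align}
Expand the Trotter product for $Z(h)$ in these terms, and move all operators of the left half to the left. A term with $m$ fermionic crossings has zero trace unless $m$ is even. In that case its phase is $(-i)^m(-1)^{m(m-1)/2}=1$.

Thus $Z(h)$ is a sum, with nonnegative coefficients, of products $\Tr Y\,(\Tr Y')^*$ of traces over the left half. Here $Y$ depends on the left values of $h$, and $Y'$ is the same expression with the reflected right values. The Cauchy-Schwarz inequality gives
\be
Z(h)^2\le Z(h^L)\,Z(h^R),
\label{cs}
\ee
where $h^L$ and $h^R$ are the symmetric extensions of the two halves of $h$.

Since $Z(h)\to0$ when any difference $h_x-h_y$ diverges, it has a maximum. Choose a maximizer with the fewest bonds on which $h_x\ne h_y$. If there were such a bond, reflection through it would give two maximizers by (\ref{cs}), and one of them would have fewer such bonds. Hence $Z(h)\le Z(0)$.

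\subsection{Condensate fraction}

We take $T\to0$ and set $c_k=\frac13\sum_j\cos k_j$. Expanding $Z(h)\le Z(0)$ to second order bounds the static susceptibility of $S^1_k=V^{-1/2}\sum_xe^{ikx}S^1_x$:
\be
\chi_k\le\frac1{12t_b(1-c_k)}\qquad(k\ne0).
\ee

We also need $d_k=\Mean{[S^1_{-k},[\Ham,S^1_k]]}$. The hopping contributes $12t_b(\Mean{S_x^2S_y^2}-c_k\Mean{S_x^3S_y^3})$ for neighboring sites, which is at most $3t_b(1+|c_k|)$. The coupling on one site has the form $-g(S^1J^1+S^2J^2)$, with fermion bilinears $J^{1,2}$ of norm one. It contributes $g\Mean{S^2J^2}\le g/2$. The Cauchy-Schwarz inequality in the spectral representation then gives, for $c_k\ge0$ and $k\ne0$,
\be
\Mean{S^1_{-k}S^1_k}\le\tfrac12\sqrt{\chi_kd_k}
\le\frac14\sqrt{1+\frac g{6t_b}}\sqrt{\frac{1+c_k}{1-c_k}}\,.
\label{ir}
\ee

The nearest-neighbor correlation $e=\Mean{S_x^1S_y^1}=\Mean{S_x^2S_y^2}$ obeys the sum rule
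\be
e=\frac1V\sum_kc_k\Mean{S^1_{-k}S^1_k}.
\label{sum}
\ee
To bound it below, let $E_f$ be the lowest eigenvalue of (\ref{flux}). The ground-state energy is at least $E_f-12t_beV-gV$. A trial state with $S^1_x=\frac12$ and no molecules has energy $E_f-\frac32t_bV$. Therefore $e\ge\frac18-g/12t_b$.

We insert (\ref{ir}) in (\ref{sum}) and discard the terms with $c_k<0$. The remaining integral is known:\cite{kls}
\be
\int_{c_k>0}\frac{d^3k}{(2\pi)^3}\,c_k\sqrt{\frac{1+c_k}{1-c_k}}\simeq0.35<0.36 .
\ee
At half filling, the number of condensed bosons is $N_0=2\Mean{(S^1_{k=0})^2}$. Hence
\be
\liminf_{V\to\infty}\frac{N_0}V\ge\frac14-\frac g{6t_b}-0.18\sqrt{1+\frac g{6t_b}}\,.
\ee
This exceeds $0.02$ for $g\le t_b/4$, for any $t_f$ and $t_\perp$.

We can now combine this with (\ref{latthr}), taking $n=\frac12$ and $\varepsilon=\frac13$. At the fixed densities (\ref{dens}) and for $0<g\le t_b/4$, the ground state has a BEC at $\nu=0$, while no ground state has a BEC for
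\be
\nu\le-(W+6t_b+6g).
\ee
The condensate is therefore completely depleted at a finite critical detuning between these values. On the depleted side the excess atoms have half the density needed to fill the lower band of (\ref{flux}), so the underlying free problem has a Fermi surface.

\section{Conclusions}

We have shown that complete depletion of the condensate is a property of the two-channel Hamiltonian itself, and does not depend on an approximation. The reason is that a boson can propagate only as itself or as a fermionic atom running backward in time, and each conversion involves a bounded molecular operator. When both atomic propagators decay fast enough, no state of the molecules can sustain a BEC. At $T=0$, the same mechanism fixes one combination of the particle numbers and protects it by a gap.

Several questions remain open. The main one is the ground state with two partly filled Fermi seas, for which (\ref{ell2}) diverges. We expect that a proof there must use information about the molecules, since an atomic Fermi surface nested with a pocket of molecular holes is unstable at weak coupling. We have also not removed the cutoff on the molecular momentum, or determined the order of the transition. Finally, we have proved condensation only for the lattice mixture of Section~\ref{BEC} at $\nu=0$, and not for the continuum mixture.

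\appendix*
\section{The atomic propagator}

Here we derive (\ref{ell2}). The propagator in the box is a sum of images of the one in infinite space, so it is enough to treat the latter. We write $m=m^f$ and $\mu=\mu^f$. For $\mu\le-T$ the result follows from (\ref{ell1}), so we assume $\mu>-T$, and set $\mu_>=\max(\mu,0)$.

At the fermionic Matsubara frequency $\omega$, the propagator is
\be
R^\mu_\omega(x)=\frac{2m\,e^{-q|x|}}{4\pi|x|},\qquad q^2=-2m(\mu+i\omega),
\ee
with $\mathrm{Re}\,q>0$. The integral of its modulus is
\be
\|R^\mu_\omega\|_1=\frac{2m}{(\mathrm{Re}\,q)^2}=\frac2{\sqrt{\mu^2+\omega^2}-\mu}
\le\frac2{|\omega|}+\frac{4\mu_>}{\omega^2}.
\label{R}
\ee

We compare with the chemical potential $-a$, where $a=\mu_>+T$, using the resolvent identity
\be
R^\mu_\omega=R^{-a}_\omega+(\mu+a)\,R^{-a}_\omega*R^\mu_\omega .
\ee
By (\ref{ell1}), the first term contributes at most $1/a\le1/T$ to the space-time integral. Since $0<\mu+a\le2a$, the equality in (\ref{R}) gives
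\be
(\mu+a)\|R^{-a}_\omega\|_1\le\min\big(2,\,4a/|\omega|\big).
\ee
The second term therefore contributes at most
\be
\sum_\omega\frac{8a+8\mu_>}{\omega^2}=\frac2T+\frac{4\mu_>}{T^2},
\ee
where we used $\sum_\omega\omega^{-2}=1/4T^2$. The two contributions add up to (\ref{ell2}).

At fixed $T>0$, $\mathrm{Re}\,q$ is bounded away from zero. A weight $e^{q'|x|}$ thus changes each bound by a factor that tends to one as $q'\to0$, uniformly in $\omega$. This is the property used in Section~\ref{NoBEC}.

\begin{thebibliography}{99}

\bibitem{psb} S.~Powell, S.~Sachdev, and H.~P.~B\"uchler, Phys.\ Rev.\ B {\bf 72}, 024534 (2005); cond-mat/0502299.

\bibitem{yabu} H.~Yabu, Y.~Takayama, and T.~Suzuki, Physica B {\bf 329-333}, 25 (2003).

\bibitem{marchetti} F.~M.~Marchetti, C.~J.~M.~Mathy, D.~A.~Huse, and M.~M.~Parish, Phys.\ Rev.\ B {\bf 78}, 134517 (2008). For recent work on phase separation, see S.~Foster, O.~Bleu, J.~Levinsen, and M.~M.~Parish, arXiv:2601.12777.

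\bibitem{fratini} E.~Fratini and P.~Pieri, Phys.\ Rev.\ A {\bf 81}, 051605(R) (2010); A.~Guidini, G.~Bertaina, D.~E.~Galli, and P.~Pieri, Phys.\ Rev.\ A {\bf 91}, 023603 (2015).

\bibitem{ludwig} D.~Ludwig, S.~Floerchinger, S.~Moroz, and C.~Wetterich, Phys.\ Rev.\ A {\bf 84}, 033629 (2011).

\bibitem{bertaina} G.~Bertaina, E.~Fratini, S.~Giorgini, and P.~Pieri, Phys.\ Rev.\ Lett.\ {\bf 110}, 115303 (2013).

\bibitem{duda} M.~Duda {\em et al.}, Nature Phys.\ {\bf 19}, 720 (2023).

\bibitem{pieri2d} C.~L.~K.~Chiarappa, P.~Bovini, and P.~Pieri, arXiv:2606.14338; see also arXiv:2405.05029.

\bibitem{gapped} W.~De Roeck and M.~Salmhofer, arXiv:1712.00977.

\bibitem{ginibre} J.~Ginibre, J.\ Math.\ Phys.\ {\bf 6}, 238 and 252 (1965); O.~Bratteli and D.~W.~Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 2}, Springer, Berlin (1997), Sec.~6.3.

\bibitem{bfs} D.~Brydges, J.~Fr\"ohlich, and T.~Spencer, Commun.\ Math.\ Phys.\ {\bf 83}, 123 (1982).

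\bibitem{vw} C.~Vafa and E.~Witten, Nucl.\ Phys.\ B {\bf 234}, 173 (1984).

\bibitem{alssy} M.~Aizenman, E.~H.~Lieb, R.~Seiringer, J.~P.~Solovej, and J.~Yngvason, Phys.\ Rev.\ A {\bf 70}, 023612 (2004).

\bibitem{mott} {\em Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs}, arXiv:2612.19847 (2026).

\bibitem{tw} H.~Tasaki and H.~Watanabe, arXiv:2105.10692.

\bibitem{lieb} E.~H.~Lieb, Phys.\ Rev.\ Lett.\ {\bf 73}, 2158 (1994).

\bibitem{jp} A.~Jaffe and F.~L.~Pedrocchi, Ann.\ Henri Poincar\'e {\bf 16}, 189 (2015).

\bibitem{dls} F.~J.~Dyson, E.~H.~Lieb, and B.~Simon, J.\ Stat.\ Phys.\ {\bf 18}, 335 (1978).

\bibitem{koma} N.~Macris and B.~Nachtergaele, J.\ Stat.\ Phys.\ {\bf 85}, 745 (1996); T.~Koma, arXiv:2205.00835; Y.~Goto and T.~Koma, arXiv:2508.12421.

\bibitem{kls} T.~Kennedy, E.~H.~Lieb, and B.~S.~Shastry, Phys.\ Rev.\ Lett.\ {\bf 61}, 2582 (1988). The integral is $\tilde I^{(3)}$ in J.~E.~Bj\"ornberg and D.~Ueltschi, arXiv:2204.12896.

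\end{thebibliography}
\end{document}
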